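\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bs}{\beta^\ast}

\title{A Phase Transition in the Mixing Time of\\ High-Dimensional Bayesian Variable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the standard add--delete--swap sampler for Bayesian variable selection mixes rapidly, without any lower bound on the signal strength. We consider a Gaussian design, a fixed $s$-sparse regression vector in $\R^p$, and a $g$-prior model with total penalty $\lambda\ge(1+\delta)\log p$ per covariate. The answer depends on one feature of the signal: the largest number $s_c$ of nonzero coefficients whose magnitudes agree to within a factor $1+\lambda^{-1/2}$. Suppose that $n\gtrsim s\lambda+\lambda^3$. If $n\gtrsim s_c\lambda^{3/2}$, then the spectral gap is at least $1/(4p)$, even when the posterior is spread over exponentially many models. If $n\lesssim s_c\lambda^{3/2}$, then there is a noise level at which every local reversible chain needs exponential time. Thus the critical sample size is of order $s\log^{3/2}p$ in the worst case, while order $s\log p$ suffices for coefficients drawn from a regular density. The proof compares the curvature of the posterior at each model with the rate at which the chain leaves that model.
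\end{abstract}

\section{Introduction}

Regression problems with far more covariates than observations are now routine. A Bayesian analysis of such a problem returns a distribution over models, and with it a measure of the evidence for each covariate~\cite{GM}. This distribution is usually explored by Markov chain Monte Carlo (MCMC), so the analysis can be trusted only if the chain mixes in a reasonable time.

Yang, Wainwright and Jordan~\cite{YWJ} proved a polynomial mixing bound for a Metropolis--Hastings chain that adds, deletes and swaps covariates. They require either that every nonzero coefficient lie well above the selection threshold, or that the whole signal lie well below it. In both cases the posterior is nearly a point mass. The intermediate regime, in which there is uncertainty to report, was left open. On the basis of simulations they suspected that the chain can be slow there, and they asked for a theoretical account.

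Later work has followed two lines. The first analyzes MCMC under conditions that again single out one model. It includes the dimension-free bounds of Zhou et al.~\cite{ZYVRR} for informed proposals; see also Atchad\'e~\cite{Atc}. The second designs new samplers, assuming that the regression vector is drawn from the prior. Montanari and Wu~\cite{MW} and Cui, Yu and Liu~\cite{CYL} take $n$ proportional to $p$. Kumar, Sarkar, Tian and Zhu gave a sampler for spike-and-slab posteriors that works at every noise level when $n\gtrsim s^3\,\mathrm{polylog}\,p$~\cite{KSTZ1}. They recently reduced this to $n\gtrsim s^{3/2}\log^2p+s\log^3p$ for Gaussian designs~\cite{KSTZ2}, which is the best guarantee known to us that does not restrict the signal strength. On the negative side, Gamarnik and Zadik~\cite{GZ} found barriers to local search at sample sizes where efficient recovery is itself in doubt.

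The goal of this paper is to settle the intermediate regime for the posterior and the chain of~\cite{YWJ}, under a standard Gaussian design. As in that paper, the regression vector is fixed, the noise variance is unknown, and the chain may start anywhere.

Our main contribution is a pair of matching conditions. Call a set of coefficients a cluster if their magnitudes agree to within a factor $1+\lambda^{-1/2}$, where $\lambda\asymp\log p$ is the penalty per covariate. Let $s_c$ be the size of the largest cluster. When $n$ exceeds a constant multiple of $s_c\lambda^{3/2}$, the chain relaxes in at most $4p$ steps, with no preprocessing, annealing or warm start. When $n$ is below a smaller multiple of $s_c\lambda^{3/2}$, there is a noise level at which it takes exponential time. This holds for every sparse vector. The suspicion of slow mixing is therefore correct, even for independent covariates, but for these it can occur only in a window of sample sizes between the orders $s\log p$ and $s\log^{3/2}p$.

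There are two difficulties. First, the posterior has no dominant model toward which canonical paths could be directed. Second, some models exhibit very strong interactions between covariates, so conditions that are uniform over models fail at our sample sizes. Such uniformity is the source of the exponent $3/2$ on $s$ in~\cite{KSTZ2}. We show that the interactions at a model can be strong only if many of its one-step moves increase the posterior, and that the resulting drift pays for them.

The argument builds on several known ideas. We use the Bochner method for spin systems of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}, which Wang~\cite{Wang} combined with a two-spin estimate for the Sherrington--Kirkpatrick model. Lyapunov functions have been used to prove Poincar\'e inequalities in~\cite{BBCG}, and variable curvature bounds for diffusions in~\cite{CFG}. Our first moment calculation resembles the counting of metastable states in spin glasses~\cite{BM}. The observation that only undecided coordinates should matter appears in~\cite{BER,KSTZ2}.

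Section~\ref{SecBack} describes the model and the chain. Section~\ref{SecMain} states the two theorems and their consequences. Section~\ref{SecProofs} contains the proofs, with four calculations deferred to the appendices, and Section~\ref{SecDisc} discusses what remains open.

\section{Background and problem formulation}\label{SecBack}

\subsection{Variable selection in the Bayesian setting}

We observe
\[
Y=X\bs+\sigma w,
\]
where $X\in\R^{n\times p}$ and $w\in\R^n$ have independent $N(0,1)$ entries, and $\bs\in\R^p$ and $\sigma>0$ are fixed. A model is a subset $\gamma\subset[p]$, and $\Phi_\gamma$ denotes the projection onto the span of the columns of $X_\gamma$.

Following~\cite{YWJ}, we place the scale-invariant prior on the noise variance, Zellner's $g$-prior on the coefficients, and a prior proportional to $p^{-\kappa|\gamma|}$, with $\kappa\ge0$, on $\cM=\{\gamma:|\gamma|\le s_0\}$. The posterior on $\cM$ is $\pi(\gamma)\propto e^{-F(\gamma)}$, where
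\begin{equation}\label{EqF}
F(\gamma)=\lambda|\gamma|+\frac n2\log R_\gamma,\qquad
R_\gamma=\|(I-\Phi_\gamma)Y\|^2+\frac{\|Y\|^2}{g},\qquad
\lambda=\kappa\log p+\frac12\log(1+g).
\end{equation}
For $g=p^{2\alpha}$ we have $\lambda=(\kappa+\alpha)\log p+O(1)$.

\subsection{The Metropolis--Hastings chain}

With probability $1/2$, the chain proposes to flip a uniformly chosen coordinate $j\in[p]$. Otherwise it proposes to exchange a uniformly chosen element of $\gamma$ with a uniformly chosen element of $\gamma^c$, if there is such a pair. A proposal $\gamma'\in\cM$ is accepted with probability $\min\{1,\pi(\gamma')/\pi(\gamma)\}$, and proposals outside $\cM$ are rejected. We write $P$ for the transition matrix.

\subsection{Background on mixing times}

The spectral gap $\Gap(P)$ is one minus the second largest eigenvalue of $P$. Equivalently, it is the infimum of the ratio of the Dirichlet form to the variance. The lazy chain $\bar P=(I+P)/2$ satisfies
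\begin{equation}\label{EqTV}
\|\bar P^t(\gamma,\cdot)-\pi\|_{\mathrm{TV}}\le\pi(\gamma)^{-1/2}e^{-t\Gap(P)/2}.
\end{equation}
Conversely, the worst-case mixing time of a reversible chain is at least $(\Gap^{-1}-1)\log2$. See~\cite[Chapters 12--13]{LP}.

\section{Main results and their consequences}\label{SecMain}

\subsection{Assumptions}

Fix $\delta\in(0,1)$ and put $\eps=\delta/100$. Throughout, $C_0$ is a sufficiently large constant that depends only on $\delta$.

\paragraph{Assumption A (Conditions on $\bs$):} There is a set $S$ of size $s\ge1$ such that $|\bs_j|\le\eps\sigma\sqrt{\lambda/n}$ for all $j\notin S$.

\medskip
The coefficients in $S$ are arbitrary. Those outside $S$ need not vanish, and their sum of squares need not be small. We define the \emph{cluster number}
\[
s_c=\max_{a>0}\ \#\big\{j\in S:\ a\le|\bs_j|\le a(1+\lambda^{-1/2})\big\}.
\]
It is at most $s$ and does not change when $\bs$ is rescaled.

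\paragraph{Assumption B (Choices of prior hyperparameters):} We have $\lambda\ge(1+\delta)\log p$ and $g\ge\lambda(1+\|\bs\|^2/\sigma^2)$.

\medskip
For $g=p^{2\alpha}$, the first condition amounts to $\kappa+\alpha>1$, where~\cite{YWJ} requires a larger constant. The second prevents the term $\|Y\|^2/g$ from dominating $R_\gamma$, and a condition of this kind also appears in~\cite{YWJ}.

\paragraph{Assumption C (Sparsity control):} We have $C_0s\le s_0\le\min\{p,\,n/(C_0\lambda)\}$ and $n\ge C_0\lambda^3$.

\subsection{Sufficient conditions for rapid mixing}

\begin{theorem}[Rapid mixing]\label{ThmFast}
Suppose that Assumptions A, B and C hold, and that
\[
n\ge C_0\,s_c\,\lambda^{3/2}.
\]
Then with probability at least $1-C/p$, where $C$ depends only on $\delta$,
\[
\Gap(P)\ge\frac1{4p}\qquad\text{and}\qquad
\max_{\gamma\in\cM}\|\bar P^t(\gamma,\cdot)-\pi\|_{\mathrm{TV}}\le\exp\Big(n\lambda-\frac t{8p}\Big)\quad\text{for all }t.
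\]
\end{theorem}

For comparison, the bound of~\cite{YWJ} is $\Gap(P)\gtrsim1/(ps_0^2)$, under their conditions on the signal strength and for a class of fixed designs.

The gap in Theorem~\ref{ThmFast} cannot be improved by more than a factor of four. When $\bs=0$, Lemma~\ref{LemNull} below shows that $\pi(\emptyset)\ge1/2$ with probability tending to one, and the test function $\Ind\{\gamma=\emptyset\}$ then gives $\Gap(P)\le1/p$.

\subsection{Sufficient conditions for slow mixing}

\begin{theorem}[Slow mixing]\label{ThmSlow}
Let $\bs$ be any vector supported on a set $S$ of size $s$. Suppose that Assumption C holds, and that
\[
n\le s_c\,\lambda^{3/2}/C_0.
\]
Then there is a noise level $\sigma$, depending only on $(\bs,n,\lambda)$, with the following property. If Assumption B holds at this noise level, then with probability at least $1-C/p$, every Markov chain that is reversible for $\pi$ and changes at most $s_c/\sqrt\lambda$ coordinates in one step satisfies
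\[
\Gap\le\exp\Big(-\frac{s_c^2\lambda^2}{40\,n}\Big)\le e^{-n/\lambda}.
\]
\end{theorem}

The hypotheses imply that $s_c/\sqrt\lambda\ge\lambda\ge2$. So the theorem covers $P$, the Gibbs sampler, and reversible chains with informed local proposals. The noise level is the one that places the largest cluster at the selection threshold, $|\bs_j|\approx\sigma\sqrt{2\lambda/n}$.

The exponent $3/2$ has a simple explanation. Near the threshold, the log odds of including a covariate have a standard deviation of order $\sqrt\lambda$ over repeated samples. Hence about $s_c/\sqrt\lambda$ covariates are undecided. Two undecided covariates interact through their sample correlation, with a random sign and strength $\lambda/\sqrt n$. They also interact through the estimated noise variance, with a fixed sign and strength $\lambda^2/n$. Both effects accumulate to order one when $(s_c/\sqrt\lambda)\,\lambda^2/n\asymp1$.

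\subsection{Consequences}

Since $s_c\le s$, with equality when all nonzero coefficients have the same magnitude, the theorems identify the worst-case threshold.

\begin{corollary}\label{CorWorst}
Let $g=p^{2\alpha}$, with $\alpha>0$ and $\kappa+\alpha>1$ fixed, and let Assumption C hold. There are constants $c,C$, depending only on $\kappa$ and $\alpha$, such that:
\begin{enumerate}
\item[(a)] If $n\ge Cs\log^{3/2}p$, then for each $s$-sparse $\bs$ and each $\sigma$ satisfying Assumption B, we have $\Gap(P)\ge1/(4p)$ with probability at least $1-C/p$.
\item[(b)] If $n\le cs\log^{3/2}p$, then there is such a pair $(\bs,\sigma)$ for which $\Gap(P)\le e^{-cn/\log p}$ with probability at least $1-C/p$.
\end{enumerate}
\end{corollary}

Large clusters are atypical. For coefficients drawn from a regular density, the sample size of sparse recovery is already enough.

\begin{corollary}\label{CorTypical}
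Let the $s$ nonzero entries of $\bs$ be independent draws from a density $f$ with $\sup_t|t|f(t)\le A$, such as a centered Gaussian or Laplace density of any scale. There is a constant $C=C(A,\delta)$ such that, if $n\ge C(s\lambda+\lambda^3)$, then the condition $n\ge C_0s_c\lambda^{3/2}$ of Theorem~\ref{ThmFast} holds with probability at least $1-1/p$.
\end{corollary}

\section{Proofs}\label{SecProofs}

Constants $c,C$, and those hidden in $O(\cdot)$ and $\lesssim$, depend only on $\delta$. In particular they do not depend on $C_0$, which is chosen last. Assumptions B and C imply that $\lambda\ge\log C_0$ is large, that $p\le e^{(1-50\eps)\lambda}$, and that $|\cM|\le(p+1)^{s_0}\le e^{s_0\lambda}$. The norm of a matrix is its operator norm.

\subsection{Local structure of the posterior}\label{SecLocal}

Let $\gamma^j$ be the model $\gamma$ with coordinate $j$ flipped. We use~\eqref{EqF} to define $F$ slightly beyond $\cM$ as well. The \emph{gain} of $j$ and the \emph{cost} of flipping it are
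\[
G_j(\gamma)=\frac n2\log\frac{R_{\gamma\setminus j}}{R_{\gamma\cup j}},\qquad
h_j(\gamma)=F(\gamma^j)-F(\gamma)=\pm\big(G_j(\gamma)-\lambda\big).
\]
Here and below, the upper sign applies when $j\in\gamma$. Let $\bar h_j=\pm(\min\{G_j,2\lambda\}-\lambda)$, which is $h_j$ truncated to $[-\lambda,\lambda]$. Put
\[
c_j=\frac1{1+e^{h_j}},\qquad D_j=c_j(1-c_j)\le e^{-|h_j|},\qquad
J_{ij}(\gamma)=F(\gamma^{ij})-F(\gamma^i)-F(\gamma^j)+F(\gamma).
\]

Let $\Gamma=X_\gamma^TX_\gamma$. Define a symmetric matrix $M$ and a vector $y$, in blocks indexed by $(\gamma,\gamma^c)$, by
\[
M=\begin{pmatrix}-n\Gamma^{-1}&\Gamma^{-1}X_\gamma^TX_{\gamma^c}\\[2pt] X_{\gamma^c}^TX_\gamma\Gamma^{-1}&\frac1nX_{\gamma^c}^T(I-\Phi_\gamma)X_{\gamma^c}\end{pmatrix},\qquad
y=\frac1{\sqrt{R_\gamma}}\begin{pmatrix}n\Gamma^{-1}X_\gamma^TY\\[2pt] X_{\gamma^c}^T(I-\Phi_\gamma)Y\end{pmatrix}.
\]
The classical sweep identity~\cite{Good}, a consequence of block inversion, describes the effect of flipping a set $I$ of coordinates:
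\begin{equation}\label{EqSweep}
R_{\gamma\triangle I}/R_\gamma=1-y_I^TM_{II}^{-1}y_I/n.
\end{equation}
We write $\Delta=M-\operatorname{diag}(\mp1)$.

Let $\cA$ be the event that $\|Y\|^2\le2n(\sigma^2+\|\bs\|^2)$ and that $\|X_I^TX_I/n-\mathrm{Id}\|\le10^{-3}$ whenever $|I|\le s_0+2$. A union bound shows that $\cA$ has probability at least $1-e^{-\lambda}$. On $\cA$, every $2\times2$ principal submatrix of $\Delta$ has norm at most $1/100$, for every $\gamma\in\cM$.

An \emph{edge} in direction $j$ is a pair $b=\{\gamma,\gamma^j\}\subset\cM$. Its gain is $G_j(\gamma)$, which is the same at both endpoints. A \emph{square} in directions $i,j$ is a set $Q=\{\gamma,\gamma^i,\gamma^j,\gamma^{ij}\}\subset\cM$. The value of $|J_{ij}|$ is the same at its four corners.

\begin{lemma}\label{LemSquare}
On $\cA$, the following hold for every square.
\begin{enumerate}
\item[(a)] Let $k\le20$. If each of the two directions has an edge of gain at most $k\lambda$, then all four gains are at most $2k\lambda$.
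\item[(b)] If all four gains are at most $40\lambda$, then at each corner
\[
J_{ij}=z_iz_j\Delta_{ij}+O\big(\lambda\Delta_{ij}^2+\lambda^2/n\big),\qquad\text{where } z_j=y_j/M_{jj}=O(\sqrt\lambda).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{AppSquare}. We classify squares and edges as follows, where $c_0\le1$ is the constant from Lemma~\ref{LemPair} below.
\begin{itemize}
\item A square is \emph{frozen in direction $j$} if both of its edges in that direction have gain above $10\lambda$. It is \emph{moderate} if it is frozen in neither direction, and \emph{tame} if all four gains are at most $40\lambda$.
\item A square is \emph{weak} if $|J_{ij}|\le c_0$, and \emph{strong} otherwise.
\item An edge is \emph{live} if it lies in a moderate square. It is a \emph{top} edge if it has an endpoint of size $s_0$.
\end{itemize}
By Lemma~\ref{LemSquare}(a), all gains in a moderate square are at most $20\lambda$. Applying the lemma again, a square that contains a live edge is tame unless it is frozen in its other direction.

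\subsection{Proof of Theorem~\ref{ThmFast}}

Define edge and square weights by
\[
\omega(b)=\Big(\sum_{\gamma\in b}\frac1{\pi(\gamma)}\Big)^{-1},\qquad r(Q)=\Big(\sum_{\gamma\in Q}\frac1{\pi(\gamma)}\Big)^{-1}.
\]
For a function $f$ on $\cM$, let $\nabla_jf(\gamma)=f(\gamma^j)-f(\gamma)$. Let $\partial_bf$ be the value at the larger endpoint of $b$ minus the value at the smaller one, and let $\partial_Qf$ be the mixed second difference on $Q$. The continuous-time Gibbs sampler has generator and Dirichlet form
\[
Lf=\sum_{j:\,\gamma^j\in\cM}c_j\nabla_jf,\qquad\mathcal E(f)=\sum_b\omega(b)(\partial_bf)^2.
\]
We will show that, with the required probability,
\begin{equation}\label{EqGoal}
\|Lf\|_{L^2(\pi)}^2\ge\tfrac12\mathcal E(f)\qquad\text{for all }f.
\end{equation}

This suffices. Applied to an eigenfunction, \eqref{EqGoal} shows that the gap of $L$ is at least $1/2$. On every edge, $\pi(\gamma)P(\gamma,\gamma^j)\ge\omega(b)/(2p)$, so $\Gap(P)\ge1/(4p)$. Since $\max R_\gamma/\min R_\gamma\le1+g$, we have $\log(1/\pi(\gamma))\le2s_0\lambda+n\lambda\le2n\lambda$. The second claim then follows from~\eqref{EqTV}.

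The proof of~\eqref{EqGoal} rests on two lemmas. The first is deterministic and is proved in Appendix~\ref{AppPair}.

\begin{lemma}\label{LemPair}
There are absolute constants $c_0$ and $C_\ast$ with the following property. For a square $Q$ in directions $i,j$, put $\mathsf B(Q)=\sum_{\gamma\in Q}\pi\,c_ic_j\nabla_if\nabla_jf$. Then
\begin{equation}\label{EqPairA}
\mathsf B(Q)\ge r(Q)(\partial_Qf)^2-\frac\varrho2\sum_{b\subset Q}\omega(b)(\partial_bf)^2,
\end{equation}
with $\varrho=1$ in general and $\varrho=e^{-4\lambda}$ if $Q$ is frozen. If $Q$ is weak, then also
\begin{equation}\label{EqPairB}
\mathsf B(Q)\ge\frac{r(Q)}2(\partial_Qf)^2+\sum_{\gamma\in Q}\pi D_iD_j\Big[J_{ij}\nabla_if\nabla_jf-C_\ast J_{ij}^2\big((\nabla_if)^2+(\nabla_jf)^2\big)\Big].
\end{equation}
\end{lemma}

To state the second lemma, we attach four numbers to each $\gamma\in\cM$. The first two measure how unstable the model is and how many of its coordinates are undecided:
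\[
\cU(\gamma)=\sum_j(-\bar h_j)_+,\qquad\cS(\gamma)=\sum_{j\in[p]}e^{-(1-\eps)|\bar h_j|}.
\]
The sum in $\cU$ runs over $[p]$ if $|\gamma|\le s_0-2$, and over $j\in\gamma$ otherwise. Next, $N(\gamma)$ is the largest number of strong tame squares that contain a single edge at $\gamma$. Finally, let $J'_{ij}=J_{ij}(\gamma)$ if $(\gamma;i,j)$ spans a weak moderate square, and $J'_{ij}=0$ otherwise. With $D=\operatorname{diag}(D_j)$, set
\[
K(\gamma)=\|D^{1/2}J'D^{1/2}\|+2C_\ast\max_i\sum_j(J'_{ij})^2D_j.
\]
Let $m=s_c/\sqrt\lambda+\lambda$. Our hypotheses give $\lambda^2m/n\le2/C_0$ and $s_0\lambda\ge C_0m/2$.

\begin{lemma}\label{LemUniform}
For each $B\ge1$ there is a constant $C_B$ such that the following holds, once $C_0$ is large enough in terms of $B$ and $\delta$. With probability at least $1-Ce^{-\lambda}$, the event $\cA$ occurs and every $\gamma\in\cM$ has a level $H=H(\gamma)\ge m$ for which
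\begin{gather*}
H\le C_1\,\cU(\gamma)+C_Bm,\qquad\cS(\gamma)\le H/B,\qquad N(\gamma)\le C\lambda^2H/n,\\
K(\gamma)\le C\big(\lambda\sqrt{H/n}+\lambda^2H/n+\lambda s_0/n+1/p\big).
\end{gather*}
Moreover $H(\gamma)=12s_0\lambda$ when $|\gamma|\ge s_0-1$. Here $C_1=96/\delta$, and $C$ does not depend on $B$.
\end{lemma}

We prove this lemma in Section~\ref{SecUniform}. For now we work on its event.

\paragraph{Step 1: Expanding the square of the generator.}
In $\|Lf\|^2=\sum_\gamma\pi\sum_{i,j}c_ic_j\nabla_if\nabla_jf$, the terms with $i=j$ sum to $\mathcal E(f)$. The terms with $i\ne j$ that span a square sum to $2\sum_Q\mathsf B(Q)$. The remaining terms have $|\gamma|=s_0-1$ and $i,j\notin\gamma$. At such a model they sum to
\[
\pi(\gamma)\Big[\Big(\sum_{j\notin\gamma}c_j\nabla_jf\Big)^2-\sum_{j\notin\gamma}c_j^2(\nabla_jf)^2\Big]\ge-\sum_{j\notin\gamma}\pi(\gamma)c_j(\nabla_jf)^2,
\]
and $\pi(\gamma)c_j$ is the weight of the corresponding top edge.

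Apply~\eqref{EqPairB} to the weak moderate squares and~\eqref{EqPairA} to all others. The last sums in~\eqref{EqPairB} contribute at least $-\sum_\gamma\pi K(\gamma)\sum_jD_j(\nabla_jf)^2$, where $j$ runs over the live edges at $\gamma$. An edge lies in at most $p$ squares, and $\omega(b)=\sum_{\gamma\in b}\pi(\gamma)D_j$. We obtain
\begin{equation}\label{EqBochner}
\|Lf\|^2\ge\sum_Qr(Q)(\partial_Qf)^2+\sum_b\big(1-\ell(b)\big)\omega(b)(\partial_bf)^2,
\end{equation}
where
\[
\ell(b)=\frac1p+\Ind\{b\text{ top}\}+\Ind\{b\text{ live}\}\max_{\gamma\in b}\big(K(\gamma)+N(\gamma)\big).
\]

\paragraph{Step 2: Extracting drift from the second differences.}
Fix a direction $j$. Two parallel edges $b=\{\gamma,\gamma^j\}$ and $b'=\{\gamma^i,\gamma^{ij}\}$ form a square $Q$ with $r(Q)=\omega(b)/(1+e^{h_i^b})$, where
\begin{equation}\label{EqEdgeCost}
e^{h_i^b}=\frac{\omega(b)}{\omega(b')}=\frac{e^{F(\gamma^i)}+e^{F(\gamma^{ij})}}{e^{F(\gamma)}+e^{F(\gamma^j)}}.
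\end{equation}
For $t>0$ we have $(x-x')^2\ge(1-t)x^2+(1-1/t)x'^2$. Use this with $x=\partial_bf$, $x'=\partial_{b'}f$ and $t=e^{\eta h_i^b}$, where $\eta=\eps/\lambda$. Each square has two directions, so
\begin{equation}\label{EqHardy}
\sum_Qr(Q)(\partial_Qf)^2\ge\frac12\sum_b\cV(b)\,\omega(b)(\partial_bf)^2,\qquad
\cV(b)=\sum_i\varphi(h_i^b),\quad\varphi(h)=\frac{1-e^{\eta h}}{1+e^h}.
\end{equation}
The sum in $\cV(b)$ runs over the squares that contain $b$.

For $h\le0$ we have $\varphi(h)\ge(\eta/4)\min\{|h|,\lambda\}$, and for $h>0$ we have $\varphi(h)\ge-C\eta e^{-(1-\eps)h}$. Hence, for an endpoint $\gamma$ of $b$,
\begin{equation}\label{EqPhi}
\varphi(h_i^b)\ge\frac\eta8\big(-\bar h_i(\gamma)\big)_+-C\eta e^{-(1-\eps)|\bar h_i(\gamma)|}
\end{equation}
in either of two cases: if $|h_i^b-h_i(\gamma)|\le1$, or if $h_i^b$ and $h_i(\gamma)$ lie outside $[-\lambda,\lambda]$ on the same side. In all other cases, \eqref{EqPhi} fails by at most $C\eta\lambda$.

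By~\eqref{EqEdgeCost}, $h_i^b$ lies between $h_i(\gamma)$ and $h_i(\gamma^j)$. So~\eqref{EqPhi} holds at both endpoints if the square is weak, or if it is frozen in direction $i$. If the square is frozen in direction $j$, then both sums in~\eqref{EqEdgeCost} are dominated by the model that omits $j$, and~\eqref{EqPhi} holds at the smaller endpoint.

For a live edge, the only exceptions to~\eqref{EqPhi} at either endpoint are thus strong tame squares. For an edge that is not live, all squares are frozen, so there are no exceptions at the smaller endpoint. Every $i\ne j$ that is counted in $\cU(\gamma)$ spans a square with $b$. Therefore
\[
\cV(b)\ge\eta\Big[\tfrac18\,\cU(\gamma_b)-C\cS(\gamma_b)-C\lambda\big(N(\gamma_b)+1\big)\Big],
\]
where $\gamma_b$ is the endpoint of larger level if $b$ is live, and the smaller endpoint otherwise.

\paragraph{Step 3: Combining the bounds.}
Write $H_b=H(\gamma_b)$. We fix $B$ to be a large constant, and use $\lambda N\le CH/C_0$ and $\lambda\le m$. Lemma~\ref{LemUniform} then gives
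\[
\cV(b)\ge\eta\Big(\frac{H_b}{16C_1}-C_2m\Big)
\]
for a constant $C_2\ge1/\eps$ that does not depend on $C_0$. The first sum in~\eqref{EqBochner} is nonnegative, so we may keep only the fraction $\vartheta=1/(4C_2\eta m)\le1$ of it. By~\eqref{EqHardy}, this adds at least $c_2H_b/m-1/8$ to the coefficient of the edge $b$, where $c_2=1/(128C_1C_2)$.

It remains to bound $\ell(b)$. Since $H\ge m$ and $\lambda^2m/n\le2/C_0$,
\[
K(\gamma)+N(\gamma)\le CC_0^{-1/2}\,\frac{H(\gamma)}m\le\frac{c_2}2\cdot\frac{H(\gamma)}m .
\]
On a top edge, $H_b=12s_0\lambda\ge6C_0m$, so that $1\le c_2H_b/(2m)$. Thus $\ell(b)\le1/p+c_2H_b/m$ for every edge. All coefficients are at least $1-1/p-1/8\ge1/2$, which proves~\eqref{EqGoal}. \qed

\subsection{Proof of Lemma~\ref{LemUniform}}\label{SecUniform}

A union bound over $\cM$ gives only the level $12s_0\lambda$. To do better, we weight each model by the probability that it is nearly stable, and show that the total weight is small.

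For a fixed model $\gamma$, let
\[
v=\sigma^2+\|\bs_{\gamma^c}\|^2\qquad\text{and}\qquad\mu=\bs\sqrt{n/v}.
\]
Given $Z\in\R^p$, call $j$ \emph{wild} if $|Z_j|>10\sqrt\lambda$, and put $\zeta_j=|Z_j|+|\mu_j|$. Let $\xi_H=\sqrt{H/n}+1/\lambda$. The next lemma is proved in Appendix~\ref{AppFixed}.

\begin{lemma}\label{LemFixed}
Fix $\gamma\in\cM$. On an enlarged probability space there is a vector $Z=Z^\gamma$, whose density is at most twice that of $N(0,I_p)$, with the following property. Let $\lambda\le H\le12s_0\lambda$, and let $d\in[0,1]^p$ be a function of $Z$. Condition on any $Z$ for which $\sum_jd_j\le H$ and $\sum_{j\text{ wild}}Z_j^2\le H$. Then, outside an event $\mathcal X(\gamma,H)$ of conditional probability at most $Ce^{-H}$, the event $\cA$ implies:
\begin{enumerate}
\item[(a)] $R_\gamma=nv(1+O(\xi_H))$, and $y_j=Z_j+\mu_j+O(\xi_H\zeta_j)$ for all $j$.
\item[(b)] $\Delta=\Delta^0+\Delta^1$, where $|\Delta^1_{ij}|\lesssim\zeta_i\zeta_j/n$ and
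\[
\|d_I^{1/2}\Delta^0d_I^{1/2}\|\lesssim\sqrt{H/n}+s_0/n\qquad\text{for every }I\subset[p]\text{ with }|I|\le2H/\lambda .
\]
Here $d_I$ is the diagonal matrix with entries $1$ on $I$ and $d_j$ elsewhere.
\end{enumerate}
\end{lemma}

\paragraph{Step 1: Approximate costs.}
Round $v$ down to a number $\bar v$ of the form $\sigma^2(1+1/\lambda)^k$, with $k\ge0$ an integer. Since $v\le g\sigma^2$, there are $O(\lambda^2)$ possible values of $\bar v$. Put
\[
\bar\mu=\bs\sqrt{n/\bar v},\qquad T_j=Z_j+\bar\mu_j,\qquad\psi_j=\min\{T_j^2/2,\,2\lambda\}-\lambda .
\]
For $1\le u\le\eps\lambda$, define $d_j(u)=1$ if $j$ is wild, and $d_j(u)=\exp\{-(1-\eps)(|\psi_j|-u)_+\}$ otherwise. This is nondecreasing in $u$.

At level $H$ we use $u_H=C_3\lambda\xi_H$, where $C_3$ is a large constant. We have $u_H\le\eps\lambda$ once $C_0$ is large. Let $\cG(\gamma,H)$ be the event that
\begin{equation}\label{EqGood}
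\sum_jd_j(u_H)\le H/B,\qquad\sum_{j\text{ wild}}Z_j^2\le H,
\end{equation}
and that $\mathcal X(\gamma,H)$, defined with $d=d(u_H)$, does not occur.

On $\cA\cap\cG(\gamma,H)$ we claim that
\begin{equation}\label{EqApprox}
|\bar h_j\mp\psi_j|\le u_H\qquad\text{for every }j\text{ that is not wild.}
\end{equation}
If $|\mu_j|\le20\sqrt\lambda$, then Lemma~\ref{LemFixed} gives $y_j=T_j+O(\sqrt\lambda\,\xi_H)$ and $\Delta_{jj}=O(\xi_H)$. By~\eqref{EqSweep}, it follows that $G_j=T_j^2/2+O(\lambda\xi_H)$. If $|\mu_j|>20\sqrt\lambda$, then $|y_j|$ and $|T_j|$ exceed $9\sqrt\lambda$, so $G_j$ and $T_j^2/2$ both exceed $2\lambda$. This proves the claim. In particular,
\begin{equation}\label{EqDom}
D_j\le e^{-(1-\eps)|\bar h_j|}\le d_j(u_H),\qquad\text{and so}\qquad\cS(\gamma)\le H/B .
\end{equation}

We also need two expectations under $Z\sim N(0,I_p)$. If $|\bar\mu_j|\le\eps\sqrt\lambda$, as is the case for all $j\notin S$, then
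\begin{equation}\label{EqSmall}
\E e^{(1-\eps)T_j^2/2}\le\eps^{-1/2}e^{\eps\lambda/2},\qquad\text{and hence}\qquad\E d_j(u)\le e^{-(1-3\eps)\lambda}.
\end{equation}
An interval of length one in $[\eps\sqrt\lambda,\infty)$ is covered by $\lceil1/\eps\rceil$ windows of ratio $1+\lambda^{-1/2}$. It therefore contains $O(s_c)$ of the numbers $|\bar\mu_j|$. So the densities of the remaining $T_j$ sum to $O(s_c)$ at every point. The integral of $\exp\{-(1-\eps)(|t^2/2-\lambda|-u)_+\}$ over $t$ is $O(u/\sqrt\lambda)$. The cases in which $|T_j|>2\sqrt\lambda$ or $j$ is wild contribute $O(1/p)$ for each $j$. Consequently
\begin{equation}\label{EqSoft}
\sum_j\E d_j(u)\lesssim us_c/\sqrt\lambda+1\lesssim um .
\end{equation}

\paragraph{Step 2: A weighted union bound.}
Let $H_\ast=12s_0\lambda$, and consider the levels $H=2^{-l}H_\ast$, $l\ge0$, that exceed $C_Bm/2$. The constant $C_B$ is chosen below. Define
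\[
\widetilde\cU_u(\gamma)=\sum_{j\text{ not wild}}(\mp\psi_j-u)_+ .
\]
Fix a level $H<H_\ast$, and write $u=u_{2H}$ and $d_j=d_j(u)$. By Lemma~\ref{LemFixed} and~\eqref{EqGood},
\[
\mathbb P\big[\cG(\gamma,H)^c\mid Z^\gamma\big]\le C\exp\Big(B\sum_jd_j+\frac14\sum_{j\text{ wild}}Z_j^2-\frac H4\Big).
\]
Multiply by $e^{-\widetilde\cU_u(\gamma)}$ and take expectations. At the cost of a factor two, we may treat $Z^\gamma$ as standard Gaussian. For fixed $\bar v$, the expectation then factorizes over $j$, and the $j$th factor depends on $\gamma$ only through whether $j\in\gamma$. We extend the sum over models to all subsets of $[p]$, so that it factorizes as well.

When $j$ is not wild, one of $e^{-(\psi_j-u)_+}$ and $e^{-(-\psi_j-u)_+}$ equals $1$, and the other is at most $d_j$. When $j$ is wild, the two choices contribute $2=1+d_j$. The $j$th factor of the sum is therefore at most
\[
\E\Big[(1+d_j)\exp\big(Bd_j+\tfrac14Z_j^2\Ind\{j\text{ wild}\}\big)\Big]\le1+2e^B\big(\E d_j+e^{-20\lambda}\big).
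\]
Since $\lambda^2m\le n$, we have $um\lesssim m+\sqrt{mH}$. Using~\eqref{EqSoft} and summing over $\bar v$, we find that
\[
\sum_{\gamma\in\cM}\E\Big[e^{-\widetilde\cU_u(\gamma)}\,\Ind\{\cG(\gamma,H)^c\}\Big]\le C\lambda^2\exp\Big(Ce^B\big(m+\sqrt{mH}\big)-\frac H4\Big)\le e^{-H/8},
\]
provided that $C_B\ge32$ is large enough. By Markov's inequality and a sum over levels, with probability at least $1-2e^{-\lambda}$,
\begin{equation}\label{EqFirst}
\cG(\gamma,H)\text{ fails}\quad\Longrightarrow\quad\widetilde\cU_{u_{2H}}(\gamma)>H/16
\end{equation}
for all $\gamma\in\cM$ and all levels $H<H_\ast$.

\paragraph{Step 3: The top level.}
With probability at least $1-Ce^{-\lambda}$, every $\gamma\in\cM$ satisfies
\begin{equation}\label{EqTop}
\sum_jd_j(\eps\lambda)\le\frac{4s_0}\eps,\qquad
\sum_{j\in\gamma\setminus S}\frac{T_j^2}2\le\Big(1-\frac\delta4\Big)s_0\lambda,\qquad
\cG(\gamma,H_\ast)\text{ holds.}
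\end{equation}
We check the three claims for a fixed $\gamma$.
\begin{itemize}
\item By~\eqref{EqSmall}, $\E e^{\eps\lambda d_j}\le1+e^{\eps\lambda}\E d_j\le1+1/p$ for $j\notin S$. So $\sum_{j\notin S}d_j>3s_0/\eps$ has probability $O(e^{-3s_0\lambda})$. The coordinates in $S$ add at most $s$.
\item By~\eqref{EqSmall} and Markov's inequality, the second claim fails with probability at most $2e^{-(1-27\eps)s_0\lambda}$.
\item Since $\E\exp(\frac14\sum_{j\text{ wild}}Z_j^2)\le4$, the second inequality in~\eqref{EqGood} fails at level $H_\ast$ with probability $O(e^{-3s_0\lambda})$. The first inequality follows from the first claim, because $\lambda$ is large in terms of $B$. Lemma~\ref{LemFixed} then applies.
\end{itemize}
All these probabilities remain small after multiplication by $|\cM|\le(2e^{(1-50\eps)\lambda})^{s_0}$.

We can now define $H(\gamma)$. If $|\gamma|\le s_0-2$, let $H(\gamma)$ be the smallest level such that $\cG(\gamma,\cdot)$ holds at this level and at all higher ones. Then either $H(\gamma)\le C_Bm$, or $\cG(\gamma,H(\gamma)/2)$ fails. In the second case, \eqref{EqApprox} and~\eqref{EqFirst} give $\cU(\gamma)>H(\gamma)/32$.

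If $|\gamma|\ge s_0-1$, let $H(\gamma)=H_\ast$. For $j\in\gamma\setminus S$ we have $(-\bar h_j)_+\ge(1-\eps)\lambda-T_j^2/2$. This follows from~\eqref{EqApprox} if $j$ is not wild, and the right side is negative if $j$ is wild. Since $|\gamma\setminus S|\ge(1-\eps)s_0$, the bound~\eqref{EqTop} gives $\cU(\gamma)\ge\delta s_0\lambda/8=H_\ast/C_1$.

In both cases $H(\gamma)\le C_1\cU(\gamma)+C_Bm$, and~\eqref{EqDom} gives the bound on $\cS(\gamma)$.

\paragraph{Step 4: Bounds on $N$ and $K$.}
Fix $\gamma$, and write $H=H(\gamma)$, $d=d(u_H)$ and $\iota=\sqrt{H/n}+s_0/n$. Let $\cB=\{j:G_j(\gamma)\le40\lambda\}$. For $j\in\cB$ we have $|y_j|\lesssim\sqrt\lambda$, so Lemma~\ref{LemFixed}(a) gives $\zeta_j^2\lesssim\lambda+Z_j^2\Ind\{j\text{ wild}\}$. Lemma~\ref{LemFixed}(b), with~\eqref{EqGood} and~\eqref{EqDom}, then yields
\begin{equation}\label{EqOp}
\|(D^{1/2}\Delta D^{1/2})_{\cB\cB}\|\lesssim\iota+\frac1n\sum_{j\in\cB}d_j\zeta_j^2\lesssim\iota+\frac{\lambda H}n .
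\end{equation}
Let $d'$ be either $d$ or the indicator of a set of size at most $H/\lambda$. By~\eqref{EqTop}, $\sum_{j\in\cB}d'_j\zeta_j^2\lesssim\lambda s_0+H\lesssim n$. For $i\in\cB$ we have $\zeta_i^2\lesssim H$. Including $i$ in the set $I$ of Lemma~\ref{LemFixed}(b), we get
\begin{equation}\label{EqRow}
\sum_{j\in\cB}d'_j\Delta_{ij}^2\lesssim\iota^2+\frac{\zeta_i^2}{n^2}\sum_{j\in\cB}d'_j\zeta_j^2\lesssim\iota^2 .
\end{equation}

By Lemma~\ref{LemSquare}(b), a strong tame square has $\lambda|\Delta_{ij}|\ge c$. Suppose that an edge at $\gamma$ lies in at least $k$ such squares, where $1\le k\le H/\lambda$. Then~\eqref{EqRow} gives $k\lesssim\lambda^2H/n+C_0^{-2}$, and hence $k\le C\lambda^2H/n$. The right side is smaller than $\lfloor H/\lambda\rfloor$, because $n\ge C_0\lambda^3$. It follows that $N(\gamma)\le C\lambda^2H/n$.

We turn to $K$. Entries of $D^{1/2}J'D^{1/2}$ that involve a coordinate of gain above $10\lambda$ are at most $e^{-4\lambda}$, and they contribute at most $1/p$ to the norm. Any two of the other coordinates span a moderate square, provided that it lies in $\cM$. This proviso removes only whole blocks of the partition $(\gamma,\gamma^c)$. For the pairs that remain,
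\[
J'_{ij}=z_iz_j\Delta_{ij}+O\big(\lambda^2\Delta_{ij}^2+\lambda^2/n\big).
\]
For a weak square this follows from Lemma~\ref{LemSquare}(b). For a strong square, $J'_{ij}=0$ and $\lambda|\Delta_{ij}|\lesssim\lambda^2\Delta_{ij}^2$.

Removing blocks and the diagonal increases a norm by at most a constant factor. So by~\eqref{EqOp}, the main term contributes $O(\lambda\iota+\lambda^2H/n)$. A symmetric matrix $E$ satisfies $\|D^{1/2}ED^{1/2}\|\le\max_i\sum_j|E_{ij}|D_j$, since $D^{1/2}ED^{1/2}$ is similar to $ED$. So by~\eqref{EqRow}, the error term contributes $O(\lambda^2\iota^2+\lambda^2H/n)$. The same bound holds for $\sum_j(J'_{ij})^2D_j$, because $(J'_{ij})^2\lesssim\lambda^2\Delta_{ij}^2+\lambda^2/n$. This gives the stated bound on $K(\gamma)$. \qed

\subsection{Proof of Theorem~\ref{ThmSlow}}

The barrier comes from the concavity of the logarithm in~\eqref{EqF}. We replace the logarithm by a tangent line, and show that two models on opposite sides of the tangent point both nearly minimize the resulting criterion. We will use the following consequences of the hypotheses:
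\[
s\le s_c\sqrt\lambda,\qquad s_c\ge C_0\lambda^{3/2},\qquad s_c^2/s\ge C_0\lambda,\qquad\sqrt{s/n}\le\lambda^{-1/2}.
\]

\paragraph{Step 1: Two competing models.}
Let $a$ attain the maximum in the definition of $s_c$, and put $\nu_j=|\bs_j|/a$. Define
\[
\gamma_-=\{j:\nu_j>1+\lambda^{-1/2}\},\qquad\gamma_+=\{j:\nu_j\ge1\},\qquad v_\pm=\sigma^2+\|\bs_{\gamma_\pm^c}\|^2 .
\]
Choose $\sigma$ so that $(v_++v_-)/2$ equals $v_0=na^2/(2\lambda)$. This is possible because $\|\bs_{\gamma_\pm^c}\|^2\le4sa^2<v_0$. Let $\theta=s_c\lambda/n$, so that $C_0\lambda^{-1/2}\le\theta\le1/C_0$. Then $v_\mp/v_0=1\pm\theta(1+O(\lambda^{-1/2}))$.

Apply Lemma~\ref{LemFixed} to $\gamma_\pm$ with $H=s$ and $d=0$. Its condition on the wild coordinates fails with probability at most $4e^{-s/4}$. So with probability $1-O(e^{-\lambda})$, conclusion (a) holds for both models, with $\xi_H\lesssim\lambda^{-1/2}$. Writing $R_0=nv_0$, we get $\pm(R_{\gamma_\mp}/R_0-1)\in[\theta/2,2\theta]$. Define
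\[
F_0(\gamma)=\lambda|\gamma|+\frac n2\log R_0+\frac n2\Big(\frac{R_\gamma}{R_0}-1\Big).
\]
A second-order expansion of the logarithm gives
\begin{equation}\label{EqConcave}
F(\gamma_\pm)\le F_0(\gamma_\pm)-n\theta^2/20 .
\end{equation}

\paragraph{Step 2: Both models nearly minimize $F_0$.}
We claim that with probability $1-O(e^{-\lambda})$,
\begin{equation}\label{EqNearMin}
F_1:=\max\{F_0(\gamma_-),F_0(\gamma_+)\}\le\min_{A\subset S}F_0(A)+Cs_c\sqrt\lambda .
\end{equation}
We work at $\gamma=\gamma_-$, and put $t=y\sqrt{R_\gamma/R_0}$. Lemma~\ref{LemFixed}(a) gives
\[
|t_j|=\sqrt{2\lambda}\,\nu_j\big(1+O(\lambda^{-1/2})\big)+O(|Z_j|).
\]
With probability $1-O(e^{-s})$ we have $\|X_S^TX_S/n-\mathrm{Id}\|\lesssim\sqrt{s/n}$, and hence $\|\Delta_{SS}\|\lesssim\lambda^{-1/2}$. For $A\subset S$, the identity~\eqref{EqSweep} therefore gives
\begin{align*}
F_0(A)-F_0(\gamma_-)&=\sum_{j\in A\triangle\gamma_-}\Big[\pm\big(t_j^2/2-\lambda\big)+O\big(t_j^2/\sqrt\lambda\big)\Big]\\
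&=\sum_{j\in A\triangle\gamma_-}\Big[\pm\lambda(\nu_j^2-1)+O\big(\sqrt\lambda\,\nu_j(\nu_j+|Z_j|)+Z_j^2\big)\Big].
\end{align*}
For $A=\gamma_+$ there are $s_c$ terms, each of size $O(\sqrt\lambda(1+Z_j^2))$. Their sum is $O(s_c\sqrt\lambda)$ with probability $1-O(e^{-s_c})$.

Now take any $A$, and put $x_j=\sqrt\lambda\,|\nu_j-1|$. Outside the cluster $\gamma_+\setminus\gamma_-$, the leading term equals $\sqrt\lambda(1+\nu_j)x_j$. Inside it, $x_j\le1$. Since $\nu_j\le1+x_j/\sqrt\lambda$, the $j$th term is in both cases at least
\[
\sqrt\lambda\,(1+\nu_j)\big(x_j/2-C(1+|Z_j|)\big)-CZ_j^2 .
\]
When the bracket is negative, $\nu_j\lesssim1+|Z_j|/\sqrt\lambda$. Hence
\[
F_0(\gamma_-)-F_0(A)\lesssim\sqrt\lambda\sum_{j\in S}\big(C(1+|Z_j|)-x_j/2\big)_++s+\|Z_S\|^2 .
\]
Among the coordinates with $\nu_j\ge1/2$, each unit interval contains $O(s_c)$ of the $x_j$. The other coordinates have $x_j\ge\sqrt\lambda/2$. So under the standard Gaussian law, the last sum has mean $O(s_c+se^{-c\lambda})=O(s_c)$. It is $O(\sqrt s)$-Lipschitz in $Z$, so it exceeds this mean by $s_c$ with probability at most $2e^{-cs_c^2/s}\le e^{-\lambda}$. Finally, $\|Z_S\|^2\lesssim s$ with probability $1-O(e^{-s})$. This proves~\eqref{EqNearMin}.

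\paragraph{Step 3: Irrelevant covariates.}
The following lemma is proved in Appendix~\ref{AppNull}.

\begin{lemma}\label{LemNull}
Suppose that $\bs_{S^c}=0$. For $A\subset S$, let $\Xi_A=\sum_Ie^{-\lambda|I|}(R_A/R_{A\cup I})^{(1+\eps)n/2}$, where the sum is over nonempty $I\subset S^c$ with $A\cup I\in\cM$. Then $\E\,\Xi_A^{1-2\eps}\le e^{-\eps\lambda}$.
\end{lemma}

By Markov's inequality, with probability at least $1-e^{-2s}$ we have $\Xi_A\le e^{3s}$ for all $A\subset S$. Looking at a single term shows that then $R_A/R_{A\cup I}\le\exp\{2(3s+s_0\lambda)/n\}\le1+\eps$. If also $R_{A\cup I}<R_0$, it follows that
\[
\frac{R_A-R_{A\cup I}}{R_0}\le\frac{R_A}{R_{A\cup I}}-1\le(1+\eps)\log\frac{R_A}{R_{A\cup I}} .
\]
Let $\mathcal L=\{\gamma\in\cM:R_\gamma<R_0\}$. Combining the last display with~\eqref{EqNearMin} gives
\begin{equation}\label{EqPartition}
\sum_{\gamma\in\mathcal L}e^{-F_0(\gamma)}\le\sum_{A\subset S}e^{-F_0(A)}(1+\Xi_A)\le\exp\big(-F_1+Cs_c\sqrt\lambda\big).
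\end{equation}

\paragraph{Step 4: The bottleneck.}
Let $k=\lfloor s_c/\sqrt\lambda\rfloor$ and $\mathcal Z=\sum_{\gamma\in\cM}e^{-F(\gamma)}$. If $\gamma\in\mathcal L$ and $\gamma'\notin\mathcal L$ differ in at most $k$ coordinates, then
\[
F(\gamma')\ge\lambda|\gamma'|+\frac n2\log R_0\ge F_0(\gamma)-k\lambda .
\]
By reversibility, the stationary flow from $\gamma$ to $\gamma'$ is at most $\pi(\gamma')$. Each $\gamma$ has at most $(p+1)^k\le e^{k\lambda}$ such neighbors. So by~\eqref{EqPartition}, the total flow out of $\mathcal L$ is at most $\mathcal Z^{-1}\exp(-F_1+Cs_c\sqrt\lambda)$.

On the other hand, $\gamma_+\in\mathcal L$ and $\gamma_-\notin\mathcal L$. By~\eqref{EqConcave}, both $\mathcal L$ and its complement have mass at least $\mathcal Z^{-1}\exp(-F_1+n\theta^2/20)$. Using the indicator of $\mathcal L$ as a test function, we conclude that
\[
\Gap\le2\exp\big(Cs_c\sqrt\lambda-n\theta^2/20\big)\le e^{-n\theta^2/40},
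\]
since $n\theta^2=s_c^2\lambda^2/n\ge C_0s_c\sqrt\lambda\ge C_0^2n/\lambda$. \qed

\subsection{Proofs of the corollaries}

For Corollary~\ref{CorWorst}, choose $\delta\in(0,1)$ with $1+\delta\le\kappa+\alpha$. Part (a) is Theorem~\ref{ThmFast} together with $s_c\le s$. For part (b), apply Theorem~\ref{ThmSlow} to a vector with $s$ equal nonzero entries. The noise level chosen in its proof has $\|\bs\|\le\sigma$, so Assumption B holds.

For Corollary~\ref{CorTypical}, a magnitude falls in a given window with probability at most $2A\lambda^{-1/2}$. The maximum that defines $s_c$ is attained with $a$ equal to one of the $s$ magnitudes. Conditioning on that magnitude and applying the Chernoff bound gives $s_c\le12As/\sqrt\lambda+4\lambda$, except with probability $s2^{-3\lambda}\le1/p$. \qed

\section{Discussion}\label{SecDisc}

We have shown that rapid mixing for Bayesian variable selection does not require the posterior to concentrate on one model. Under a Gaussian design, the chain is fast across noise levels unless too many coefficients have nearly the same size, and our two theorems locate this boundary up to a constant factor for every sparse signal.

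Several questions remain. Our proof uses the independence of the covariates, whereas~\cite{YWJ} allows a class of fixed designs, and the slow mixing seen in their simulations arose with correlated covariates. The condition $\lambda\ge(1+\delta)\log p$ excludes priors under which many irrelevant covariates are active at once. This happens in the spike-and-slab model of~\cite{KSTZ1,KSTZ2} at moderate noise levels, so their results and ours are not nested. Theorem~\ref{ThmSlow} concerns local reversible chains, and does not rule out other algorithms. Finally, it would be interesting to find the exact constant in the threshold, and to remove the condition $n\gtrsim\lambda^3$.

\appendix

\section{Proof of Lemma~\ref{LemSquare}}\label{AppSquare}

For part (a), work at the corner that contains neither $i$ nor $j$. Put $a_i=y_i/\sqrt{nM_{ii}}$, $a_j=y_j/\sqrt{nM_{jj}}$ and $\rho=M_{ij}/\sqrt{M_{ii}M_{jj}}$, so that $|\rho|\le1/50$. By~\eqref{EqSweep}, the two gains in direction $i$ are
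\[
-\frac n2\log(1-a_i^2)\qquad\text{and}\qquad-\frac n2\log\Big(1-\frac{(a_i-\rho a_j)^2}{(1-\rho^2)(1-a_j^2)}\Big).
\]
The gains in direction $j$ are obtained by exchanging the indices. Assume without loss of generality that $|a_i|\ge|a_j|$. Then both gains in direction $i$ are at least $0.48\,na_i^2$, so $a_i^2\le k\lambda/(0.48\,n)$, which is small. Consequently all four gains are at most $0.6\,na_i^2\le2k\lambda$.

For part (b), let $q_I=y_I^TM_{II}^{-1}y_I$. The bound on the gains gives $y_i^2+y_j^2\lesssim\lambda$. Inverting a $2\times2$ matrix yields
\[
q_{\{i,j\}}=q_{\{i\}}+q_{\{j\}}-2z_iz_j\Delta_{ij}+O(\lambda\Delta_{ij}^2).
\]
Since $\frac n2\log(1-q_I/n)=-q_I/2+O(\lambda^2/n)$ and the penalty terms cancel in $J_{ij}$, the claim follows. \qed

\section{Proof of Lemma~\ref{LemPair}}\label{AppPair}

Equip functions on $Q$ with the inner product $\langle f,f'\rangle=\sum_{\gamma\in Q}\pi ff'$, and regard $\gamma_i,\gamma_j\in\{0,1\}$ as coordinates. Let $\Pi_if=f-\E[f\mid\gamma_j]=-c_i\nabla_if$, and define $\Pi_j$ likewise. These are orthogonal projections, and $\mathsf B(Q)=\langle\Pi_if,\Pi_jf\rangle$.

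The function $\phi=(-1)^{\gamma_i+\gamma_j}/\pi$ satisfies $\langle f,\phi\rangle=\partial_Qf$ and $\|\phi\|^2=1/r(Q)$. It is orthogonal to every function of a single coordinate. Hence $\phi$ and $\phi_i=\Pi_i\gamma_i$ form an orthogonal basis of the range of $\Pi_i$.

The squared norm $w_i=\|\phi_i\|^2=\sum_{\gamma\in Q}\pi D_i$ is the total weight of the two edges in direction $i$. The coefficient $f_i=\langle f,\phi_i\rangle/w_i$ is the $\omega$-weighted average of $\partial_bf$ over these two edges. We obtain the identity
\[
\mathsf B(Q)=r(Q)(\partial_Qf)^2+\langle\phi_i,\phi_j\rangle f_if_j .
\]
Let $k_j=\E[\gamma_j\mid\gamma_i=1]-\E[\gamma_j\mid\gamma_i=0]$, and define $k_i$ likewise. Then $\langle\phi_i,\phi_j\rangle=-w_ik_j=-w_jk_i$, and so
\[
|\langle\phi_i,\phi_j\rangle f_if_j|\le\tfrac12\sqrt{k_ik_j}\,\big(w_if_i^2+w_jf_j^2\big).
\]
We always have $k_ik_j\le1$, and $k_ik_j\le e^{-9\lambda}$ if $Q$ is frozen. Jensen's inequality now gives~\eqref{EqPairA}.

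Suppose that $Q$ is weak, and let $J=\partial_QF$. Then $D_i$ and $D_j$ vary over $Q$ by a factor $1+O(|J|)$, and $k_j=-JD_j(1+O(|J|))$ at every corner. The weight $r(Q)$ is comparable to $\sum_{\gamma\in Q}\pi D_iD_j$. Let $\partial_if(\gamma)$ denote $\partial_bf$ for the edge at $\gamma$ in direction $i$. Then $|f_i-\partial_if(\gamma)|\le|\partial_Qf|$ and $J\,\partial_if\,\partial_jf=J_{ij}\nabla_if\nabla_jf$. Therefore $\langle\phi_i,\phi_j\rangle f_if_j$ is at least
\[
\sum_{\gamma\in Q}\pi D_iD_j\Big[J_{ij}\nabla_if\nabla_jf-CJ^2|\nabla_if\nabla_jf|-C|J||\partial_Qf|\big(|\nabla_if|+|\nabla_jf|+|\partial_Qf|\big)\Big].
\]
Applying Young's inequality to the cross terms and taking $c_0$ small gives~\eqref{EqPairB}. \qed

\section{Proof of Lemma~\ref{LemFixed}}\label{AppFixed}

\paragraph{Construction of $Z$.}
Write $k=|\gamma|$, $\beta=\bs_{\gamma^c}$ and $\Sigma=\mathrm{Id}-\beta\beta^T/v$. Let $\tilde w=X_{\gamma^c}\beta+\sigma w\sim N(0,vI_n)$. Then $X_{\gamma^c}=\tilde w\beta^T/v+X'$, where $X'$ has independent $N(0,\Sigma)$ rows, and $X_\gamma$, $\tilde w$ and $X'$ are independent. Put
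\[
x=\Gamma^{-1}X_\gamma^T\tilde w/\sqrt v,\qquad\rho=\|(I-\Phi_\gamma)\tilde w\|/\sqrt v,\qquad\Psi=(\mathrm{Id}+xx^T)^{1/2}.
\]
The variable $\rho^2\sim\chi^2_{n-k}$ is independent of $(\Gamma,x)$. Given $\Gamma$, we have $x\sim N(0,\Gamma^{-1})$. So the joint density of $(\Gamma,x)$ is proportional to $(\det\Gamma)^{(n-k)/2}\exp\{-\tr(\Gamma\Psi^2)/2\}$.

It follows that $W_1=\Psi\Gamma\Psi$ is a standard Wishart matrix with $n+1$ degrees of freedom, independent of $x$. It also follows that $x$ has density proportional to $(1+\|x\|^2)^{-(n+1)/2}$. This is the law of $Z_\gamma/\chi$, where $Z_\gamma\sim N(0,I_k)$ and $\chi^2\sim\chi^2_{n-k+1}$ are independent. We draw $(Z_\gamma,\chi)$ from their conditional law given $x$, using fresh randomness.

Decompose $X'$ along the span of $X_\gamma$, along $(I-\Phi_\gamma)\tilde w$, and along the orthogonal complement of both. This gives a matrix $V=\Gamma^{-1/2}X_\gamma^TX'$ with independent $N(0,\Sigma)$ rows, a vector $Z'\sim N(0,\Sigma)$, and a Wishart matrix $W_2$ with scale $\Sigma$ and $n-k-1$ degrees of freedom. These three are independent of each other and of $(X_\gamma,\tilde w)$.

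Let $Z_0$ be a fresh standard normal variable conditioned on $|Z_0|\le1$, and set $Z_{\gamma^c}=Z'+Z_0\beta/\sqrt v$. Without this conditioning $Z$ would be standard Gaussian, so the density bound holds. The pair $(\chi,\rho)$ is independent of $Z$, and $(W_1,V,W_2)$ is independent of $(Z,Z_0,\chi,\rho)$.

\paragraph{Proof of (a).}
Let $x'=\rho\beta/\sqrt v+Z'=Z_{\gamma^c}+(\rho-Z_0)\mu_{\gamma^c}/\sqrt n$. Substitution gives
\[
R_\gamma=v\rho^2+\frac{\|Y\|^2}g,\qquad
y_\gamma=\sqrt{\frac{nv}{R_\gamma}}\Big(\mu_\gamma+\frac{\sqrt n}\chi Z_\gamma\Big),\qquad
y_{\gamma^c}=\sqrt{\frac{v\rho^2}{R_\gamma}}\;x' .
\]
With probability at least $1-4e^{-H}$, both $\chi^2$ and $\rho^2$ equal $n+O(\sqrt{nH}+s_0)$. On $\cA$, Assumption B gives $\|Y\|^2/g\le2n\sigma^2/\lambda$. Part (a) follows.

\paragraph{Proof of (b).}
The blocks of $M$ are $-\Psi(nW_1^{-1})\Psi$, \ $x\beta^T/\sqrt v+\Gamma^{-1/2}V$, and $(x'x'^T+W_2)/n$. Hence $\Delta=\Delta^0+\Delta^1$, with
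\[
\Delta^0=\begin{pmatrix}-\Psi(nW_1^{-1}-\mathrm{Id})\Psi&\Gamma^{-1/2}V\\ V^T\Gamma^{-1/2}&W_2/n-\Sigma\end{pmatrix},\qquad
\Delta^1=\begin{pmatrix}-xx^T&x\beta^T/\sqrt v\\ \beta x^T/\sqrt v&x'x'^T/n-\beta\beta^T/v\end{pmatrix}.
\]
Condition on values of $\chi$ and $\rho$ as in part (a). The bound on $\Delta^1$ is then immediate. Also $\|x\|^2\le2(100\lambda s_0+H)/n\le1$, so $\|\Psi\|\le2$.

We use two standard Gaussian bounds.
\begin{itemize}
\item Let $W$ be Wishart with $\nu\asymp n$ degrees of freedom and scale $\Sigma'$. If $\|\Sigma'\|\lesssim1$ and $1+\tr\Sigma'\lesssim t\lesssim n$, then $\|W/\nu-\Sigma'\|\lesssim\sqrt{t/n}$ with probability at least $1-e^{-t}$~\cite{KL}.
\item Let $V_0$ have independent standard normal entries, and let $A_1,A_2$ be fixed matrices. With probability at least $1-e^{-t}$,
\[
\|A_1V_0A_2\|\le\|A_1\|_F\|A_2\|+\|A_1\|\|A_2\|_F+\sqrt{2t}\,\|A_1\|\|A_2\|.
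\]
This is Chevet's inequality combined with Gaussian concentration~\cite{Ver}.
\end{itemize}

By the first bound, $\|W_1/n-\mathrm{Id}\|\lesssim\sqrt{(s_0+H)/n}$ with probability at least $1-e^{-H}$. On this event $\|\Gamma^{-1}\|\lesssim1/n$, and $nW_1^{-1}-\mathrm{Id}$ equals $\mathrm{Id}-W_1/n$ up to an error of norm $O((s_0+H)/n)$.

For a fixed set $I$ we have $\tr d_I\le2H$. Apply the first bound to the two diagonal blocks of $d_I^{1/2}\Delta^0d_I^{1/2}$, and the second to the off-diagonal block, each with $t=3H$. This proves the claim for $I$ with probability $1-O(e^{-3H})$. There are at most $(p+1)^{2H/\lambda}\le e^{2H}$ sets $I$, so a union bound completes the proof. \qed

\section{Proof of Lemma~\ref{LemNull}}\label{AppNull}

The ratio $R_A/R_{A\cup I}$ is at most the corresponding ratio of residual sums of squares. The columns in $I$ are independent of $(X_S,Y)$. Adding them one at a time multiplies the residual sum of squares by independent $\mathrm{Beta}(x,1/2)$ variables, with $(n-s_0)/2\le x\le n/2$.

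Let $t=(1+\eps)(1-2\eps)n/2$, so that $x-t\ge\eps n/4$. With $\Gamma(\cdot)$ now denoting the Gamma function, the moment of order $-t$ of such a variable is
\[
\frac{\Gamma(x-t)\,\Gamma(x+1/2)}{\Gamma(x-t+1/2)\,\Gamma(x)}\le\sqrt{\frac{2x}{x-t}}\le\frac2{\sqrt\eps}.
\]
The map $z\mapsto z^{1-2\eps}$ is subadditive, and $p\le e^{(1-50\eps)\lambda}$. Therefore
\[
\E\,\Xi_A^{1-2\eps}\le\big(1+2\eps^{-1/2}e^{-(1-2\eps)\lambda}\big)^p-1\le e^{-\eps\lambda}.
\]
\qed

\end{document}
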